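# Loops and Non-Termination of a Single Rewrite Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zantema asked whether a single string rewriting rule can be non-terminating without admitting a loop. We prove that this is impossible if neither side of the rule overlaps itself. More generally, it is impossible for $\ell\to r$ whenever $\ell$ is unbordered and no border of $r$ is a prefix or a suffix of $\ell$. The basic idea is that the letters waiting to be consumed in a minimal infinite reduction determine how the reduction continues, unless they form a periodic word. We also settle the corresponding question for the $S$-rule of combinatory logic: it admits no loop, even on open terms.

## 1 Introduction

The simplest witness for non-termination is a *loop*: a reduction $w\to^+xwy$ of strings, or $t\to^+C[t\sigma]$ of terms. Loops do not always suffice. There are non-terminating systems without loops that consist of two string rules, or of one term rule [7, 17]. Endrullis and Zantema [4] handle many such systems by means of finite automata.

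For a single string rule no such example is known. Whether one exists is Problem 95 of the RTA list of open problems [13], posed by Zantema in 1999. It is closely tied to the decidability of one-rule termination, which is also open [9, 13]. Our main result gives a negative answer for a class of rules restricted only by their self-overlaps. A *border* of a word is a non-empty proper prefix that is also a suffix.

**Theorem 1.** *Let $\ell$ be unbordered, and assume that no border of $r$ is a prefix or a suffix of $\ell$. If $\ell\to r$ is non-terminating, then it admits a loop.*

The hypothesis holds if both sides are unbordered. It also holds for unbordered $\ell$ and every $r$ that differs from $\ell$ in its first and in its last letter. The two sides may overlap each other in any number of ways. Problem 95 remains open for the other rules, and we do not obtain a decision procedure.

For terms, the leading example of [4] is the $S$-rule $Sxyz\to xz(yz)$. It is non-terminating, and Waldmann [16] proved that it has no ground loops. The case of open terms is stated as open in [4].

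**Theorem 2.** *The $S$-rule admits no reduction $t\to^+C[t\sigma]$.*

The idea behind Theorem 1 is to follow chains of rewrite steps that move to the right. The word to the left of such a chain has to be consumed later, and this forces the next step of the chain, unless that word is periodic. Two chains that start alike then yield a loop. Most of the work concerns the periodic case. There we use that one end of $r$ is a barrier which no redex can cross.

The paper is organized as follows. Section 2 introduces derivation diagrams, and Section 3 studies the words they consume. Section 4 gives the basic method for extracting loops. Section 5 establishes barriers, and Section 6 proves Theorem 1. Section 7, which is independent of the others, proves Theorem 2. We conclude in Section 8.

**Related Work.** Termination has been characterized for the rules $0^p1^q\to1^m0^n$ [18]. It is decidable for left-hand sides $0^p1^q$ [14], for grid rules [5], for rules with one pair of overlaps [6], and for rules with an inhibitor [11]. Moczydłowski and Geser [12], extending work of McNaughton, decide it under conditions that prevent copies of $r$ from being consumed completely. Termination of confluent one-rule systems reduces to the case of an unbordered left-hand side [15].

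Some of our tools have older sources. The marking in Lemma 3 is a variant of the compression of Adian and Oganesian [2]. The procedure in Lemma 5 is a directed form of Adian's algorithm [1] and of subword reversing [3]. That two disjoint factorizations force periodicity is a theme of the defect theorems for bi-infinite words [8].

## 2 Derivation Diagrams

We count positions from $0$ and write $w[i..]$ for $w$ without its first $i$ letters. We write $X\Rightarrow W$ if $X$ reduces, in zero or more steps, to a word with suffix $W$. For left-infinite words this means that every finite suffix of $W$ is obtained in this way from a finite suffix of $X$.

A non-terminating rule loops if $\ell$ is a factor of $r$. It also loops if $|r|\le|\ell|$, since then some word repeats. We exclude both cases.

**Lemma 3.** *It suffices to prove Theorem 1 for rules whose sides have different first letters and different last letters.*

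*Proof.* Let $u$ be the shortest prefix of $\ell$ that is not a prefix of $r$. In every word, mark the letters at which an occurrence of $u$ starts. A step does not change the marks to the left of the redex, since the proper prefixes of $u$ are common to $\ell$ and $r$. An occurrence of $u$ that starts inside $\ell$ or $r$ cannot extend beyond its end. Otherwise we would have a border of $\ell$, or a border of $r$ that is a prefix of $\ell$. So the marks inside $\ell$ and $r$ do not depend on the context.

Introduce a second mark in the mirror-image way. Every reduction now lifts to a reduction of a single marked rule. This rule has the required form, and erasing the marks maps its loops to loops. ∎

Until the end of Section 6 we assume, for a contradiction, that $\ell\to r$ is non-terminating and has no loop, and that:

- $\ell$ is unbordered, $\ell$ is not a factor of $r$, and $|r|>|\ell|$;
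- $\ell$ begins with $a$, and $r$ begins with $b\ne a$;
- $\ell$ ends with $b'$, and $r$ ends with $a'\ne b'$.

These assumptions are invariant under reversing all words, so every notion and result has a *dual*. Distinct redexes are disjoint, so steps commute and the rule is confluent.

A *prefix product* is a product of non-empty proper prefixes of $\ell$. Its dual is a *suffix product*.

**Lemma 4.** *No redex ends inside a prefix product. Hence, if $X\Rightarrow U$ and $X\Rightarrow U'$ for prefix products $U,U'$, then one of them is a suffix of the other.*

*Proof.* The factor containing the last letter of the redex would start inside the redex and give a border of $\ell$. The second claim follows by confluence. ∎

**Lemma 5.** *Suppose that $VX\Rightarrow W$ for some normal form $V$. Then there are a word $Q$ and a reduction $QX\to^*T_0W$, depending only on $X$ and $W$, with the following property. If $V$ is any normal form and $VX\to^*TW$, then $Q$ is a suffix of $V$. Moreover, the given reduction can be reordered to begin with the fixed one and to leave $W$ untouched afterwards.*

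*Proof.* Define a procedure $\mathrm{get}(W)$ acting on a current word. While $W$ is non-empty, compare the last letters of $W$ and the current word. If they agree, delete both. Otherwise call $\mathrm{get}(\ell)$ and then append $r$ to the current word; this performs one rewrite step. The procedure fails if the current word runs out.

We claim that if $X_0\to^nTW$, then $\mathrm{get}(W)$ succeeds on $X_0$, and the reduction can be reordered to begin with its steps and continue inside the leftover word. We use induction on $n$ and then on $|W|$. A step at the end of a word changes the last letter from $b'$ to $a'$, so there is at most one such step. If the last letters agree there is none, and we delete them. Otherwise the reduction has the form $X_0\to^*T_1\ell\to T_1r\to^*TW$. By induction, $\mathrm{get}(\ell)$ leaves a word $T_1'$ with $T_1'\to^*T_1$. We then apply the induction hypothesis to $T_1'r\to^*TW$.

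Now take $X_0=VX$. Since $\mathrm{get}(\ell)$ cannot succeed on a normal form, the letters of $V$ are only deleted by matching. So the run does not depend on $V$, and we let $Q$ be the part of $V$ that it deletes. ∎

### 2.1 Cells

Fix a word with an infinite reduction, and regard the letters in its reducts as individuals. A step *consumes* $|\ell|$ letters and *creates* $|r|$ new ones, its *output*. Steps that consume the same letters are identified and called a *cell*. Since steps commute, each letter is consumed by at most one cell, whichever reduction is chosen.

Let $<$ be the transitive closure of the relation "$c$ creates a letter consumed by $e$". We say that $e$ is *above* $c$ if $e\ge c$. Every finite downward closed set of cells can be performed, and the result does not depend on the order.

There are finitely many cells of each height, and every infinite downward closed set meets every height. By Zorn's lemma there is a minimal infinite downward closed set $D$. From now on, cells are taken from $D$. By minimality:

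> (1) For every cell $c$, all but finitely many cells are above $c$.

A letter is *live* if some cell consumes it. In a word reached by performing cells, the live letters form a factor. Indeed, cells on different sides of a dead letter would have no common upper bound.

Perform all cells that are not above $c$. The live letters then form a word
$$V_c\,\ell\,Y_c,$$
in which the displayed redex is $c$. There is no other redex in this word, since it would be a cell not above $c$.

**Lemma 6.** *There is no infinite set of cells whose words $V_c$ are pairwise suffix-comparable and whose words $Y_c$ are pairwise prefix-comparable. In particular, $|V_cY_c|$ tends to infinity.*

*Proof.* By Dickson's lemma and (1), such a set contains $c<e$ with $V_c$ a suffix of $V_e$ and $Y_c$ a prefix of $Y_e$. The word $V_c\ell Y_c$ reduces in at least one step to a word containing $V_e\ell Y_e$. This is a loop. ∎

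A first output letter $b$ can be consumed only together with the letter to its left. Hence:

> (2) If a created letter is not the last of its output, then it is followed by the next letter of that output, or by the first output letter of the cell that consumed that next letter.

### 2.2 Lines

The last output letter $a'$ of $c$ can be consumed only together with the letter to its right. Conversely, as $Y_c$ is a normal form, the first cell that consumes a letter of $Y_c$ also consumes this $a'$. So if $Y_c\ne\varepsilon$, this letter has a consumer $c^+$, and every cell that consumes a letter of $Y_c$ is above $c^+$. It follows that $\ell=\alpha_c\mu_c$ for non-empty words with
$$Y_c=\mu_cY_{c^+},\qquad V_c\,r\Rightarrow U_c,\qquad\text{where }U_c=V_{c^+}\alpha_c .$$
We call $U_c$ the *stack* of $c$. The finite sequence $c,c^+,c^{++},\dots$ is the *line* of $c$.

Dually, if $V_c\neq\varepsilon$, the first output letter of $c$ has a consumer $c^-$. We have $V_c=V_{c^-}\lambda$, where $\lambda$ is non-empty and $\lambda b$ is a prefix of $\ell$. The cells $c^-,c^{--},\dots$ are the *left neighbours* of $c$.

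A prefix of $V_c$ or $U_c$ is a normal form, so it is untouched until its last letter is consumed. Therefore:

> (3) If the last output letter of $g$ lies in $V_c$ or $U_c$, then $U_g$ is the prefix ending with that letter.

A letter *depends on* a live letter $x$ if it is $x$, or if it is created by a cell above the consumer of $x$.

**Lemma 7.**

(a) *If $x$ is a letter of $V_e$ and $e\le c$, then some letter of $V_c\ell Y_c$ depends on $x$.*

(b) *The length of $V_c$ is bounded in terms of the length of $V_{c^+}$.*

(c) *If $c$ creates the first letter consumed by $e$, then the number of cells between $c$ and $e$ is bounded by a constant.*

*Proof.* (a) Otherwise no cell above $c$ is above the consumer of $x$, contradicting (1).

(b) By (a), $V_c$ is the word $Q$ of Lemma 5 for $X=r$ and $W=U_c$.

(c) Let the letter have position $i$ in $r$. The cells strictly between $c$ and $e$ form a reduction $r[i..]\,Y_c\to^*\ell\,T$. By the dual of Lemma 5, they all belong to a reduction that depends only on $i$. ∎

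We shall also use limits. A cell shares letters with at most $|\ell|+|r|$ others. So every sequence of distinct cells has a subsequence along which, for each $n$, the following data are eventually constant: the cells within distance $n$, the way they share letters, their order, the last $n$ letters of their words $V$, and the first $n$ letters of their words $Y$.

The result is a *limit diagram*, in which the words $V_c$ and $Y_c$ and the lines may be infinite. A limit of a limit diagram is again a limit of $D$. The relation $V_cr\Rightarrow U_c$ passes to limits by Lemma 5.

## 3 Parses

**Definition 8.** A *block* is a non-empty word $\lambda$ such that $\lambda b$ is a prefix of $\ell$. A *parse* of a finite or left-infinite word is a factorization into blocks followed by a *last factor*, which is a non-empty proper prefix of $\ell$. The positions at which factors start are *cuts*.

A bi-infinite word, taken up to shift, is *ambiguous* if it has two factorizations into blocks without a common cut. A *tail* is the left-infinite part of an ambiguous word that precedes a cut of one of its factorizations. A left-infinite word is *ambiguous* if it has parses with different last factors.

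Every $V_c$ is a product of blocks, and $U_c$ has a parse with last factor $\alpha_c$.

A parse is a run of a deterministic automaton whose state is the number of letters read in the current factor. The automaton expects the next letter of $\ell$. The only other possibility is that it expects $b$ and reads $a$, which starts a new factor. So two parses with a common cut agree from that cut on.

**Lemma 9.** *There are finitely many ambiguous bi-infinite words and finitely many tails. These words and their factorizations are periodic. Moreover, there is a constant $K$ with the following properties.*

(a) *Let $U$ be a suffix of $U'$, and let them have parses with different last factors, that of $U$ being $\alpha$. Then $U=wP\alpha$, where $|w|\le K$ and $P$ is a possibly empty suffix of a tail. If $U$ is infinite, then it is a tail followed by $\alpha$.*

(b) *Let $wP$ be a product of blocks, where $P$ is a suffix of a tail $Z$. Beyond the first $K$ letters of $P$, its cuts are those of $Z$.*

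*Proof.* Consider two runs without a common cut. At every position at least one of them reads the letter it expects. If both expect the same letter, that letter is read. Otherwise one of them is wrong, and the letter is $a$. So the pair of states determines the next letter and the next pair.

After $|\ell|^2$ letters the pair lies on a cycle, and a run that is infinite to the left lies on a cycle throughout. This gives (a) and shows that there are finitely many ambiguous words, all periodic. A bi-infinite run of a deterministic finite automaton on a periodic word is periodic. So there are finitely many tails.

For (b), append the letter $a$, at which both runs have a cut. Along $Pa$, the state of the first run evolves deterministically together with the position modulo the period of the factorization of $Z$. So the first common cut occurs within a bounded number of steps. ∎

Order the alphabet so that $a<b$. A *peak* of a periodic bi-infinite word is a position at which the right-infinite suffix is lexicographically greatest. If $p$ is the least period, the peaks are $p$ apart. The word formed by the $p$ letters at a peak is unbordered [10], and it occurs only at peaks.

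**Lemma 10.** *Any two factorizations of an ambiguous word $Z$ are shifts of each other by a period of $Z$. Their longest block $\lambda$ contains at least two peaks, and it is the longest prefix of $\ell$ that occurs in $Z$.*

*Proof.* Two different factorizations have no common cut, since they are periodic. Let $\lambda$ be the longest block in either of them. Let $x$ be a peak, with suffix $M$.

Suppose that a block $\lambda_1$ contains $x$ at offset $i$. Then $M$ begins with $\lambda_1[i..]a$, so $\lambda_1b$ does not occur in $Z$. Hence $\lambda_1=\lambda$, and $\lambda b$ does not occur in $Z$.

Thus both factorizations cover $x$ by $\lambda$, at offsets $i<j$. Let $u$ consist of the first $j-i$ letters of $\lambda[i..]$. Then $M=uM'$ for some $M'$, and the suffix at $x-|u|$ is $uM$. Maximality gives $uM\le uM'$ and $M'\le M$, so $M=u^\omega$.

Therefore $|u|$ is a period of $Z$, and both offsets are peaks of $\lambda$. Shifting one factorization by $|u|$ gives it a common cut with the other, so they coincide. ∎

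In particular, all tails of $Z$ are obtained from any one of them by removing blocks at its end.

**Example 11.** For the rule $aabb\to bbbaaa$ the blocks are $aa$ and $aab$. The only ambiguous bi-infinite word is $\cdots aaa\cdots$. Its two factorizations differ by one position.

## 4 Basic Method

A cell $c$ is *special* if $V_c=wP$, where $|w|\le K$ and $P$ is empty or a suffix of a tail. It is *final* if it is special and no later cell of its line is special.

A tail $Z$ is *critical* if there are infinitely many final cells $c$ with $V_c=wP$, where $|w|\le K$, $P$ is a suffix of $Z$, and $V_c$ is not a suffix of $Z$.

**Proposition 12.** *Only finitely many final cells have $V_c$ of a given length, and there is a critical tail.*

*Proof.* Let $c,e$ be final cells with suffix-comparable $V_c,V_e$. If both lines continue, then $U_c$ and $U_e$ are suffix-comparable by Lemma 4. Neither $c^+$ nor $e^+$ is special, so $\alpha_c=\alpha_e$ by Lemma 9(a). Hence $\mu_c=\mu_e$, and $V_{c^+},V_{e^+}$ are suffix-comparable. Repeating this shows that $Y_c$ and $Y_e$ are prefix-comparable. By Lemma 6, only finitely many final cells have $V_c$ of a given length, or $V_c$ a suffix of a tail.

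From any cell we can pass to left neighbours until $V=\varepsilon$. The cell reached is special, so its line contains a final cell. Thus there is a final cell above every cell, and there are infinitely many final cells. ∎

If there is no ambiguous word, we already have our contradiction. In general we need a second argument.

**Definition 13.** A *stable family* is a finite set $\mathcal Z$ of left-infinite products of blocks with the following properties.

(i) For every $Z\in\mathcal Z$ we have $Zr\Rightarrow U(Z)$ for a left-infinite word $U(Z)$ that has a parse. Removing the last factor of any parse of $U(Z)$ leaves a word in $\mathcal Z$.

(ii) For every $N$ there is an $N'$ with the following property. Let $Z_0,\dots,Z_n\in\mathcal Z$ satisfy $U(Z_i)=Z_{i+1}\alpha_i$ and $\ell=\alpha_i\mu_i$ for $i<n$. Then $P\,r\mu_0\cdots\mu_{n-1}\Rightarrow W$, where $P$ consists of the last $N'$ letters of $Z_0$ and $W$ of the last $N$ letters of $U(Z_n)$.

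**Proposition 14.** *A critical tail belongs to no stable family.*

*Proof.* Suppose that the critical tail $Z$ belongs to the stable family $\mathcal Z$. Choose $N$ so large that both of the following hold.

- Distinct words among the tails and the members of $\mathcal Z$ differ within their last $N-|\ell|$ letters.
- If a word has a parse with last factor $\alpha$ and shares its last $N$ letters with $U(Z')$, where $Z'\in\mathcal Z$, then $U(Z')$ has a parse with last factor $\alpha$.

The second is possible by König's lemma. Let $N'\ge N$ be given by (ii) for $N+|\ell|$.

Take a final cell $c$ as in the definition of a critical tail. By Proposition 12 and (1), we can choose it so that all final cells above it have $|V|$ greater than any prescribed constant. Let $x$ be the letter of $V_c$ that precedes its longest common suffix with $Z$.

Call a cell $e\ge c$ *free* if $V_e=wP$ with $|w|\le K$ and $|P|\ge N'$, where $P$ is the longest common suffix of $V_e$ and some tail $Z_0\in\mathcal Z$, and no letter of $P\ell Y_e$ depends on $x$. The cell $c$ is free. We show that every free cell has a free cell strictly above it. Then infinitely many cells are not above the consumer of $x$, which contradicts (1).

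Let $e$ be free. By Lemma 9(b), we can pass to left neighbours, removing whole periods of the factorization of $Z_0$, until $|P|$ exceeds $N'$ by at most a constant. This uses only the letters of $P\ell Y_e$, so the cell reached is again free. Call it $e_0$, and write $V_{e_0}=wP$. It is special, but $V_{e_0}$ is too short for it to be final. Let $e_0,\dots,e_n$ be its line up to the final cell, so that $n\ge1$.

We construct $Z_1,\dots,Z_n\in\mathcal Z$ with $U(Z_i)=Z_{i+1}\alpha_{e_i}$. Given $Z_0,\dots,Z_i$, put $X=r\mu_{e_0}\cdots\mu_{e_{i-1}}$. Let $P_i$ be the longest common suffix of $U_{e_i}$ and $U(Z_i)$. Both $V_{e_0}X\Rightarrow P_i$ and $Z_0X\Rightarrow P_i$. By Lemma 5, the letters of $P_i$ are obtained from $PX$ alone, so they do not depend on $x$. By Lemma 7(a), $P_i\ne U_{e_i}$.

By (ii), $PX\Rightarrow W$ for a suffix $W$ of $U(Z_i)$ that is a prefix product of length at least $N$. By Lemma 4, $W$ and $U_{e_i}$ are suffix-comparable, and therefore $|P_i|\ge N$. The choice of $N$ now provides $Z_{i+1}$.

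The cell $e_n$ is final, so $V_{e_n}$ is long and, apart from at most $K$ letters, a suffix of a tail. It shares at least $N-|\ell|$ letters with $Z_n$, so this tail is $Z_n$. Hence $e_n$ is free. ∎

## 5 Barriers

For a normal form $x$, let $x_L$ be its longest prefix that is a suffix product, and $x_R$ its longest suffix that is a prefix product. These do not overlap. Otherwise $x_R$ starts inside a factor of $x_L$, and the factor of $x_R$ containing the last letter of that factor gives a border of $\ell$. So we can write $x=x_Lx_Mx_R$, and we put
$$A(x)=x_Mx_R,\qquad B(x)=x_Lx_M,\qquad H=A(r),\qquad H'=B(r).$$
The word $A(x)$ does not begin with a non-empty suffix of $\ell$, and $B(x)$ does not end with a non-empty prefix of $\ell$.

We call $H$ a *barrier* if it does not occur in $\ell$ at a positive position. The dual notion applies to $H'$. In Example 11, both $H=aaa$ and $H'=bbb$ are barriers.

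**Lemma 15.** *$H$ is a barrier, or $H'$ is a dual barrier.*

*Proof.* We begin with an observation.

(†) The first occurrence of a non-empty $B(x)$ in $\ell$ does not end inside a prefix product that occurs in $\ell$ at a positive position.

Indeed, the factor containing its last letter cannot start inside $B(x)$. So that factor contains $B(x)$. As it is a prefix of $\ell$, it gives an earlier occurrence.

We now prove the following claim by induction on $|x|$. *Suppose that a word $u$ has a proper prefix $u_1$ that is a prefix of $\ell$ and contains $B(x)$, and a proper suffix $u_2$ that is a suffix of $\ell$ and contains $A(x)$. Then $|x|\le|u|$.* The lemma follows by taking $x=r$ and $u=\ell$.

The claim is clear if $x_L$ or $x_R$ is empty. Otherwise take the first occurrence of $B(x)$ in $u_1$ and the last occurrence of $A(x)$ in $u_2$. If this $B(x)$ ends before the part $x_R$ of this $A(x)$ begins, then $|x|=|B(x)|+|x_R|\le|u|$.

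If not, (†) shows that $B(x)$ ends after $A(x)$ ends. Dually, $A(x)$ starts before $B(x)$ starts. If the two occurrences are disjoint, we are done. So let them overlap in a word $o$, and write $u=vu_0v'$, where $u_0$ is their union. The words $v$ and $v'$ are non-empty, $|o|<|x|$, and
$$|u|=|x|+|vx_Mv'|-|o|.$$
The word $vA(x)$ is a prefix of $\ell$ and contains $B(o)$. By (†), $B(o)$ already occurs in $vx_M$. Dually, $A(o)$ occurs in the suffix $x_Mv'$ of $\ell$. By induction $|o|\le|vx_Mv'|$, and hence $|x|\le|u|$. ∎

In the next three lemmas we assume that $H$ is a barrier. Then *a redex that overlaps an occurrence of $H$ starts inside it and ends beyond it.* In particular, the copy of $H$ in an output stays intact until its last letter is consumed, and $\alpha_c$ is a suffix of $H$.

The *$n$-window* of a word is its shortest suffix containing $n$ disjoint occurrences of $H$, if there is one.

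**Lemma 16.** *If $X\to^*X'$ and $X$ has the $n$-window $W$, then $X'$ has an $n$-window $W'$, and $W\Rightarrow W'$.*

*Proof.* Consider one step. Since $W$ begins with $H$, the redex lies either to the left of $W$ or inside it. In the second case the step destroys at most one of the $n$ occurrences, and it creates a new one. ∎

A window in normal form is never touched again. By confluence we obtain:

> (4) Let $VX\Rightarrow U$, where $U$ is a left-infinite prefix product containing $H$ infinitely often. If $X$ reduces to a word with an $n$-window, then the $n$-window of $U$ is determined by $X$ alone.

**Lemma 17.** *The factors of the words $V_c$ that do not contain $H$ have bounded length.*

*Proof.* By (1), we may assume that $V_c$ contains no letter of the initial word. Let $F$ be a factor without $H$. Beyond its first $|H|$ letters, $F$ contains no last output letter. By (2), this part of $F$ is a product of pieces of the outputs of cells $g_1<\dots<g_k$.

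Within $|\ell|$ further letters a block of $V_c$ begins, say in the piece of $g_i$. The left neighbour of $c$ that consumes this block is above $g_i,\dots,g_k$. So $k$ is bounded by Lemma 7(c). ∎

**Lemma 18.** *We have $\ell=\alpha s$, where $\alpha$ is a suffix of $H$ and $b's$ is a factor of $r_L$.*

*Proof.* Every cell has finitely many left neighbours, and $D$ is infinite. So infinitely many cells are not of the form $e^-$. Choose such a cell that consumes no letter of the initial word. It consumes no first output letter, and its redex does not lie inside one output.

By (2), the redex contains a last output letter. It then starts inside the corresponding copy of $H$, and contains no second such letter. So $\ell=\alpha s$, where $s$ is a factor of one output that does not start at its first letter. The letters of this output before $s$ have been consumed from the left, in pieces that are suffixes of $\ell$. So the prefix of $r$ ending with $s$ is a suffix product, in which $s$ is preceded by $b'$. ∎

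An ambiguous bi-infinite word *occurs* if arbitrarily long suffixes of one of its tails are suffixes of words $V_c$.

**Proposition 19.** *After reversing all words if necessary, $H$ is a barrier and at most one ambiguous word occurs.*

*Proof.* By Lemma 15 we may assume that $H$ is a barrier. Suppose that two ambiguous words $Z\ne Z'$ occur. Both contain $H$, by Lemma 17. Let $p,p'$ be their least periods and $\lambda,\lambda'$ their longest blocks, with $|\lambda|\le|\lambda'|$. Let $x$ be the position of the last peak of $Z'$ in $\lambda'$.

Write $\ell=\alpha s$ as in Lemma 18. Since $\alpha$ occurs in $Z$, Lemma 10 gives $|\alpha|\le|\lambda|$.

*Claim 1: $x\ge|\lambda|$.* Otherwise $\lambda$ contains two peaks of each word. Let $m,m'$ be the first ones. The words $\lambda[m..]$ and $\lambda[m'..]$ occur in both $Z$ and $Z'$. By maximality, the shorter is a prefix of the longer. The shorter one contains a full period starting at a peak, so $m$ and $m'$ are peaks of the same word. It follows that $m=m'$.

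Now $\lambda[m..]$ has periods $p$ and $p'$, and its prefixes of lengths $p$ and $p'$ are unbordered. Hence $p=p'$ and $Z=Z'$, a contradiction.

*Claim 2: no suffix $\ell[i..]$ has a period $\delta$ with $i+\delta\le x$.* Otherwise $\lambda'[x..]b$ would also occur at position $x-\delta$, inside $\lambda'$. But the suffix at a peak of $Z'$ begins with $\lambda'[x..]a$.

*Claim 3: $H'$ is a dual barrier.* Otherwise $s$, which is a factor of $H'$, occurs in $\ell$ at a position $i<|\alpha|$. Then $\ell[i..]$ has period $|\alpha|-i$. As $|\alpha|\le x$, this contradicts Claim 2.

*Claim 4: $H$ contains $\lambda a$.* By the dual of Lemma 18, $\ell=q\beta$, where $\beta$ is a prefix of $r$ and $qa$ is a factor of $H$. Hence $|q|\le|\lambda|$. By Lemma 9(b), $\lambda$ is a block consumed by some left neighbour. Since $H'$ is a dual barrier, $\ell[|\lambda|..]$ is therefore also a prefix of $r$. If $|q|<|\lambda|$, then $\beta$ has period $|\lambda|-|q|$, contradicting Claim 2. So $q=\lambda$.

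*Claim 5: $x>|\lambda|+p$.* Let $o$ be the last peak of $Z$ in $\lambda$, so that $o\ge p$ and $o+p\ge|\lambda|$. The word $\lambda[o..]b$ exceeds all factors of $Z$ of its length, so it does not occur in $H$.

Place $Z'$ so that $\lambda'$ occurs at position $0$. Then $\lambda[o..]b$ occurs at $o$ and at $o+p'$. The peak $x-p'$ is at least $o$, since a factor of this length starting before $o$ lies inside $\lambda$.

Take an occurrence of $H$ starting at a position in $\{1,\dots,p'\}$. As $H$ is a barrier, it extends beyond $\lambda'$. It contains neither of the two occurrences of $\lambda[o..]b$. So its factor $\lambda a$ starts at a position $j$ with $o<j<p'$.

Since $x\ge p'+p$, the first $p$ letters of $\lambda$ occur in this copy of $H$ both at $j$ and at $p'$. As $H$ is a factor of $Z$, the period $p$ divides $p'-j$. Hence $p'>o+p\ge|\lambda|$, which proves the claim.

By Claim 3, the proposition holds for the reversed rule unless two dual ambiguous words occur. Suppose they do. Let $p^*$ be the dual counterpart of $p$. The situation is now symmetric, so we may assume $p^*\le p$. The word $H'$ has period $p^*$, and hence so has $s=\ell[|\alpha|..]$. Since $|\alpha|+p^*<x$, this contradicts Claim 2. ∎

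## 6 Loops in String Rewriting

We are now ready to prove Theorem 1. Choose the orientation given by Proposition 19. We construct a stable family containing a critical tail, or the dual of such a family. Either contradicts Proposition 14.

A bi-infinite line $(c_t)_{t\in\mathbb Z}$ in a limit diagram is *regular* if all $V_{c_t}$ are infinite, the sequence $(\mu_{c_t})$ is periodic, and some stack $U_{c_t}$ is ambiguous. Its *inputs* are the words $\mu_{c_t}\mu_{c_{t+1}}\cdots$.

**Lemma 20.** *Some regular line has a dual critical tail among its inputs.*

*Proof.* By the dual of Proposition 12 there is a dual critical tail $Y^*$. Let $(\mu_t)_{t\in\mathbb Z}$ be the periodic sequence of its dual blocks. There are infinitely many cells $e$ such that $Y_e$ is not a prefix of $Y^*$, but becomes one on deleting at most $K$ letters at its end. The lengths of these words $Y_e$ tend to infinity.

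By the dual of Lemma 9(b), the words $\mu$ on the line of $e$ follow the periodic sequence up to a bounded distance from the end. They do not follow it throughout. Pass to a limit at the first cell that deviates.

After shifting indices we obtain a line $(c_t)_{t\le1}$ with $\mu_{c_t}=\mu_t$ for $t<0$ and $\mu_{c_0}\ne\mu_0$. Its words $Y$ are finite, so its words $V$ are infinite by Lemma 6.

Fix $n$. By Lemma 17, the words $V_{c_t}$ have finitely many $n$-windows. By (4), the $n$-window of $V_{c_t}$ determines the $(n+1)$-window of $U_{c_t}$. Together with $\mu_{c_t}$, it therefore determines the $n$-window of $V_{c_{t+1}}$.

So for $t\le0$, the $n$-window and the phase of $t$ form an orbit in a finite set that is infinite to the left. Such an orbit is periodic. Hence there are $t_i\to-\infty$, with the phase of $0$, such that $V_{c_{t_i}}$ converges to $V_{c_0}$.

The limit at the cells $c_{t_i}$ contains a bi-infinite line with the sequence $(\mu_t)$. By Lemma 4, its stack at time $0$ is $U_{c_0}$. Since $\mu_0\neq\mu_{c_0}$, this stack has parses with different last factors. ∎

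**Lemma 21.** *No regular line has ambiguous stacks at two different times.*

*Proof.* Suppose that $U_{c_0}$ and $U_{c_n}$ are ambiguous, with $n\ge1$. Then $V_{c_1}$ is a tail of the unique ambiguous word $Z$ that occurs. By Lemma 10, every tail of $Z$ is $V_e$ for some left neighbour $e$ of $c_1$. We show that the line of each such $e$ reaches an ambiguous stack.

Let $X$ be the part of $V_{c_1}\ell\,\mu_{c_1}\cdots\mu_{c_{n-1}}$ to the right of the first letter consumed by $e$. This is a fixed finite word. Its letters and their descendants lie between live letters. So its reductions consist of cells, and none of these is above $c_{n+1}$. By (1), $X$ has a normal form $X_1$.

No left neighbour of $c_1$ is above $c_{n+1}$. Otherwise let $e$ be the first that is, and let $\lambda$ be the block it consumes. Then $U_{c_n}=V_e\,a\,X_1$ begins with $V_e\lambda b$, whereas $U_{c_0}$ begins with $V_e\lambda a$. This is impossible, since both stacks are periodic and $V_e$ is infinite.

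As long as the cells on the line of $e$ are not above $c_{n+1}$, they consume successive pieces of $X_1$. The line cannot end during this time, as its last output letter would lie between live letters. So it has a last cell $e'$ that is not above $c_{n+1}$. By (3), $U_{e'}$ is an infinite prefix of $U_{c_n}$, and so it is ambiguous.

Choose one cell $e$ for each tail of $Z$. Let $\mathcal Z$ consist of the words $V_g$, where $g$ lies on one of the finitely many segments from $e$ to $e'$. We check that $\mathcal Z$ is stable.

For (i), take $U(V_g)=U_g$. If $U_g$ is not ambiguous, then $g\ne e'$, and its only last factor leads to $V_{g^+}\in\mathcal Z$. If it is ambiguous, then every last factor leads to a tail of $Z$, by Lemma 9(a) and Proposition 19. Property (ii) follows from Lemmas 16 and 17, with $N'$ the greatest length of an $N$-window in $\mathcal Z$.

Every critical tail belongs to an ambiguous word that occurs, so it lies in $\mathcal Z$. This contradicts Propositions 12 and 14. ∎

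For a regular line write $r=\pi_t\alpha_{c_t}$. The outputs of the line, without the letters that the line itself consumes, form a periodic bi-infinite word $\Pi=\cdots\pi_{-1}\pi_0\pi_1\cdots$. All its letters are live, since they lie between live letters.

**Lemma 22.** *The word $\Pi$ is an infinite product $\cdots\mu_g\mu_{g^+}\mu_{g^{++}}\cdots$ along another regular line.*

*Proof.* First, $\Pi$ does not contain $\ell$. Otherwise, for every $n$ and large $k$, the word $X=\pi_{t-k}\cdots\pi_{t-1}r$ reduces to a word with an $n$-window. Since $V_{c_{t-k}}X\Rightarrow U_{c_t}$, it follows from (4) that $U_{c_t}$ is periodic in $t$. This contradicts Lemma 21.

Next, no cell *starts* in $\Pi$, that is, has a letter of $\Pi$ as the first letter of its redex. Suppose that one starts in $\pi_t$. By Lemma 7(c), we can choose a minimal cell above $c_t$ that starts in $\Pi$ at or to the right of that letter. It consumes only letters of $\Pi$, so $\Pi$ contains $\ell$, a contradiction.

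Hence the consumers of $\Pi$ cut it into consecutive pieces. If $g$ consumes one piece, the consumer of the next piece also consumes the last output letter of $g$. So that consumer is $g^+$, and the piece is $\mu_g$. These cells therefore form a bi-infinite line.

Since redexes do not overlap, each piece is determined by the position at which it starts, modulo the period of $\Pi$. So the sequence of pieces is periodic.

Finally, fix $t$. Some cell of the new line is not above $c_t$. Otherwise $V_{c_t}$ would consist of letters of $\Pi$, and the left neighbours of $c_t$ would start in $\Pi$. Let $g$ be the last such cell. By (3), $U_g$ is an infinite prefix of $V_{c_t}$.

Letting $t\to-\infty$ and using Lemma 7(b), we see that all words $V$ on the new line are infinite. Choosing $t$ such that $U_{c_{t-1}}$ is ambiguous, we see that $U_g$ is ambiguous. ∎

*Proof of Theorem 1.* Let $\mathcal Y$ be the set of inputs of regular lines. After its ambiguous stack, a regular line continues with one of finitely many tails. By Lemma 21, from then on each word $V$ determines the next $\alpha$ and the next $V$. Since the inputs are periodic, $\mathcal Y$ is finite. We show that it is a dual stable family.

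Let $Y=\mu_{c_t}\mu_{c_{t+1}}\cdots\in\mathcal Y$. The word $rY$ reduces to words with arbitrarily long prefixes of $\pi_t\pi_{t+1}\cdots$. By Lemma 22, this word has a dual parse $\beta Y'$ with first factor $\beta$ and $Y'\in\mathcal Y$.

Suppose that it has a dual parse with another first factor. By the duals of Lemmas 9 and 10, the remainder is obtained from $Y'$ by deleting dual blocks at its beginning. So it also lies in $\mathcal Y$. This proves the dual of (i).

Each $\pi_t$ is longer than $\mu_{c_t}$, because $|r|>|\ell|$. So the first $n$ letters of $Y$ produce at least
$$(n-|\ell|)\left(1+\frac1{|\ell|}\right)-|\ell|$$
letters of any such remainder. For large $n$ this is at least $n$, which proves the dual of (ii).

By Lemma 20, $\mathcal Y$ contains a dual critical tail. This contradicts the dual of Proposition 14. ∎

**Corollary 23.** *A rule as in Theorem 1 is non-terminating if and only if there is a non-empty regular language in which every word reduces, in at least one step, to a word of the language. Non-termination of these rules is recursively enumerable.*

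*Proof.* Such a language yields an infinite reduction. Conversely, given a loop $w\to^+xwy$, take the words that contain $w$. Loops can be enumerated. ∎

So for these rules the abstract non-termination criterion of [4] is complete when restricted to regular languages.

## 7 The S-Rule

We view terms as binary trees. The *pattern nodes* of a step $Sxyz\to xz(yz)$ are the displayed $S$ and the three applications of the left-hand side.

*Proof of Theorem 2.* Let $t\to^+C[t\sigma]$ with $t$ of minimal size. Every $S$ in a reduct is a copy of a unique $S$ in $t$. Assign to each position of an $S$ in $t$ the origin of the $S$ at the same position in the displayed $t\sigma$. This map on a non-empty finite set has a periodic point. After iterating the loop, we may assume that it fixes a position $p$. We follow the $S$ at $p$ through the reduction to its copy at $p$ in $t\sigma$.

This leaf is never a pattern node, since it survives. Let $k\le|p|$ be maximal such that its $k$ nearest ancestors are never pattern nodes. Let $d$ be the subterm rooted at the $k$-th ancestor, which is the leaf itself if $k=0$. Then $d$ has the same position in $t\sigma$ at the end as it has in $t$ at the beginning.

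Suppose that $k=|p|$. Then no step takes place at the root, and $C$ is empty. So $t=t_1t_2$ with $t_i\to^*t_i\sigma$, and one of these reductions is non-empty. This contradicts minimality.

So $k<|p|$, and the parent of $d$ is a pattern node in some step. In every such step $d$ is one of $x,y,z$, and so it is a right child. The other steps do not change on which side of its parent $d$ lies. Hence $d$ is a right child at the beginning, and therefore also at the end.

If $d$ were ever $x$ or $y$, it would become a left child and remain one. So it is always $z$.

Now consider the left sibling of $d$. Each step leaves it unchanged, rewrites inside it, or replaces it, in the form $Sxy$, by its proper subterm $x$ or $y$. The last case happens at least once. The sibling is a proper subterm $f$ of $t$ at the beginning, and it is $f\sigma$ at the end.

Thus $f\to^*C'[f\sigma]$ for a non-empty context $C'$. By size, this reduction is non-empty. So $f$ loops, contradicting minimality. ∎

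## 8 Conclusions and Future Work

We have shown that a single string rule without self-overlaps cannot be non-terminating without a loop. In contrast, the $S$-rule is non-terminating and has no loop at all, so methods beyond loops, such as that of [4], are necessary for it.

Two cases of Problem 95 remain. If a border of $r$ is a prefix or a suffix of $\ell$, then a redex can be enabled by a step that changes none of its letters which a later step rewrites. The marking of Lemma 3 then depends on the context. If $\ell$ is bordered, then redexes compete for letters, and the proofs of Lemmas 4 and 15 no longer apply. A non-looping non-terminating rule would have to use one of these two features.

Our proof gives no bound on the size of the loop. A computable bound would make termination decidable for all rules of Theorem 1.

## References

1. S. I. Adian. Word transformations in a semigroup that is given by a system of defining relations. *Algebra i Logika* 15(6), 1976.
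2. S. I. Adian and G. U. Oganesian. On the word and divisibility problems for semigroups with one defining relation. *Matematicheskie Zametki* 41(3), 1987.
3. P. Dehornoy. The subword reversing method. *International Journal of Algebra and Computation* 21, 2011.
4. J. Endrullis and H. Zantema. Proving looping and non-looping non-termination by finite automata. arXiv:1505.00478, 2015.
5. A. Geser. Decidability of termination of grid string rewriting rules. *SIAM Journal on Computing* 31(4), 2002.
6. A. Geser. Termination of string rewriting rules that have one pair of overlaps. In *Proc. RTA*, 2003.
7. A. Geser and H. Zantema. Non-looping string rewriting. *RAIRO Theoretical Informatics and Applications* 33(3), 1999.
8. J. Karhumäki, J. Maňuch and W. Plandowski. A defect theorem for bi-infinite words. *Theoretical Computer Science* 292, 2003.
9. A. Kfoury. String rewriting systems: brief introduction and sample of open problems. arXiv:2608.19397, 2026.
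10. M. Lothaire. *Combinatorics on Words*. Addison-Wesley, 1983.
11. R. McNaughton. Semi-Thue systems with an inhibitor. *Journal of Automated Reasoning* 26, 2001.
12. W. Moczydłowski and A. Geser. Termination of single-threaded one-rule semi-Thue systems. In *Proc. RTA*, 2005.
13. The RTA list of open problems, Problems 21 and 95.
14. G. Sénizergues. On the termination problem for one-rule semi-Thue system. In *Proc. RTA*, 1996.
15. K. Shikishima-Tsuji, M. Katsura and Y. Kobayashi. On termination of confluent one-rule string-rewriting systems. *Information Processing Letters* 61(2), 1997.
16. J. Waldmann. The combinator S. *Information and Computation* 159, 2000.
17. H. Zantema and A. Geser. Non-looping rewriting. Technical Report UU-CS-96-03, Utrecht University, 1996.
18. H. Zantema and A. Geser. A complete characterization of termination of $0^p1^q\to1^r0^s$. *Applicable Algebra in Engineering, Communication and Computing* 11, 2000.
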